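\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the universality of deterministic KPZ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KPZ equation, surface growth, scaling limit, Cole--Hopf solution}

\begin{abstract}
Let a surface over $\zz^d$ evolve by a deterministic nearest-neighbor rule that is monotone, symmetric, of class $C^2$, and commutes with vertical shifts. A theorem of Chatterjee says that its parabolic scaling limit solves the deterministic KPZ equation. We give a short proof that uses only calculus: the explicit Cole--Hopf solution is substituted into the growth rule, and the resulting errors are added up. Random walk estimates, compactness, uniqueness theorems and viscosity solutions are not needed. The same argument gives a rate of convergence that is uniform in space.
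\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Main result}\label{mainresult}
Fix a dimension $d\ge1$. Write $B:=\{\pm e_1,\ldots,\pm e_d\}$ for the set of unit vectors of $\zz^d$, and put $A:=B\cup\{0\}$. A growth rule is a function $\phi:\rr^A\to\rr$, which computes the new height at a site from the old heights at that site and its neighbors. Following Chatterjee~\cite{cha21}, we impose four conditions on it.
\begin{itemize}
\item \emph{Equivariance.} Adding a constant $c$ to all coordinates of $u$ adds $c$ to $\phi(u)$.
\item \emph{Monotonicity.} If $u_a\le v_a$ for all $a\in A$, then $\phi(u)\le\phi(v)$.
\item \emph{Symmetry.} For all $i$ and $j$, the value $\phi(u)$ is unaffected by exchanging $u_{e_i}$ with $u_{-e_i}$, and by exchanging the pair $(u_{e_i},u_{-e_i})$ with the pair $(u_{e_j},u_{-e_j})$.
\item \emph{Regularity.} The function $\phi$ is of class $C^2$.
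\end{itemize}

Let $g:\rr^d\to\rr$ be Lipschitz with constant $L$. It need not be bounded. For $\ve>0$, define a growing surface $f_\ve:\zz_{\ge0}\times\zz^d\to\rr$ by
\begin{equation}\label{evolve}
f_\ve(0,x):=g(\ve x),\qquad f_\ve(n+1,x):=\phi\bigl((f_\ve(n,x+a))_{a\in A}\bigr).
\end{equation}
For $t\ge0$ and $x\in\rr^d$, let $t_\ve:=[\ve^{-2}t]$ and $x_\ve:=[\ve^{-1}x]$, where $[\,\cdot\,]$ rounds each coordinate down to an integer. The rescaled surface is
\[
f^{(\ve)}(t,x):=f_\ve(t_\ve,x_\ve)-t_\ve\phi(0).
\]

Write $\partial_a$ for differentiation in $u_a$. The limit depends on $\phi$ through the two numbers
\[
\beta:=\partial_b\phi(0),\qquad \gamma:=\partial_b^2\phi(0)-\partial_b\partial_{-b}\phi(0),
\]
which by symmetry are the same for every $b\in B$. Monotonicity gives $\beta\ge0$. When $\beta>0$, let $K(t,x):=(4\pi\beta t)^{-d/2}e^{-|x|^2/(4\beta t)}$. Set $f(0,x):=g(x)$ and, for $t>0$,
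\begin{equation}\label{fdef}
f(t,x):=
\begin{cases}
\displaystyle\frac{\beta}{\gamma}\log\int_{\rr^d}K(t,x-y)e^{\gamma g(y)/\beta}\,dy&\text{if }\beta>0,\ \gamma\ne0,\\[3mm]
\displaystyle\int_{\rr^d}K(t,x-y)g(y)\,dy&\text{if }\beta>0,\ \gamma=0,\\[3mm]
g(x)&\text{if }\beta=0.
\end{cases}
\end{equation}
The speed of convergence is governed by the nondecreasing function
\[
\omega(r):=\max_{a,a'\in A}\,\sup_{|u|\le r}|\partial_a\partial_{a'}\phi(u)-\partial_a\partial_{a'}\phi(0)|,
\]
which tends to zero as $r\to0$ because $\phi$ is $C^2$.

\begin{thm}[Universality of deterministic KPZ]\label{mainthm}
As $\ve\to0$, $f^{(\ve)}$ converges to $f$ at every point of $\rr_{\ge0}\times\rr^d$, and $f$ is continuous on this set. If $\beta>0$, then $f$ is infinitely differentiable on $\rr_{>0}\times\rr^d$ and satisfies
\begin{equation}\label{kpz}
\partial_tf=\beta\Delta f+\gamma|\nabla f|^2
\end{equation}
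there. If $\beta=0$, then $\gamma=0$. Moreover, for each $T>0$ there is a constant $C$, depending only on $d$, $\phi$, $L$ and $T$, such that for all $\ve\in(0,1)$,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\,\sup_{x\in\rr^d}|f^{(\ve)}(t,x)-f(t,x)|\le C\bigl(\ve+\omega(C\ve)\bigr).
\end{equation}
\end{thm}

Without its last sentence, this is \cite[Theorem~1.1]{cha21}. The purpose of this note is to give a simpler proof of that theorem. The bound \eqref{rate}, which we have not seen elsewhere, is a by-product. It is $O(\ve)$ whenever $\phi$ is $C^3$.

\subsection{Examples}\label{examples}
Many admissible rules are listed in \cite[Subsection~1.2]{cha21}. Two of them, with $d=1$, show that neither term in \eqref{rate} can be improved in general.

First let $\phi(u)=(u_1+u_{-1})/2$ and $g(x)=|x|$. Then $\omega\equiv0$, while $f^{(\ve)}(\ve^2,0)=\ve$ and $f(\ve^2,0)=\ve\sqrt{2/\pi}$. So the error is of order $\ve$, even at a point where no rounding takes place.

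Next let $0<\theta<1$, $g(x)=x$, and
\[
\phi(u)=u_0+\tfrac12\bigl(q(u_1-u_0)+q(u_{-1}-u_0)\bigr),
\]
where $q$ is $C^2$, $0\le q'\le1$, and $q(s)=s/2+|s|^{2+\theta}$ near zero. Here $\gamma=0$, $f(t,x)=x$, and $\omega(r)$ is of order $r^\theta$. For small $\ve$ we have $f_\ve(n,x)=\ve x+n\ve^{2+\theta}$, so the error at $(t,x)=(1,0)$ is asymptotic to $\ve^\theta$.

\subsection{Literature on deterministic KPZ}\label{literature}
Equation \eqref{kpz} is the noiseless form of the equation of Kardar, Parisi and Zhang~\cite{kpz86}, and its solution \eqref{fdef} goes back to Hopf~\cite{hopf50} and Cole~\cite{cole51}. Scaling limits of deterministic growth rules were studied in the physics literature by Krug and Spohn~\cite{ks88}.

We know of two earlier proofs of the convergence in Theorem~\ref{mainthm}. Chatterjee~\cite{cha21} estimates discrete derivatives of $f_\ve$ through a random walk representation. He then extracts subsequential limits and identifies them by a uniqueness theorem for an integral equation. The periodic case $\partial_0\phi(0)=0$ requires a separate argument.

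A much shorter proof, which is the work closest to ours, is due to Chatterjee and Souganidis~\cite{cs22}. They treat \eqref{evolve} as a monotone approximation scheme and apply the method of Barles and Souganidis~\cite{bs91}. The upper and lower relaxed limits of $f^{(\ve)}$ are shown to be a viscosity subsolution and a viscosity supersolution, and the comparison principle for semicontinuous viscosity solutions~\cite{cil92} forces them to agree. Their general convergence theorem is stated for bounded, uniformly continuous initial data. Their method also covers anisotropic and nonsmooth rules, which are not considered here.

Both proofs construct a limit out of the discrete surface and then have to identify it. We start instead from the function \eqref{fdef}, whose derivatives can be read off from the formula, and so we never need any regularity of $f_\ve$ or of its limit points. From \cite{cs22} we keep the one-step operator and its contraction property, the latter being an observation of Crandall and Tartar~\cite{ct80}. The Taylor expansion that produces $\beta$ and $\gamma$ appears in both \cite{cha21} and \cite{cs22}. The rest of the viscosity argument, including the comparison principle, is replaced by a telescoping sum and the elementary Lemma~\ref{smooth}.

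Summing one-step errors along a smooth solution is itself a classical device. It is the principle that stability and consistency imply convergence, as in Lax and Richtmyer~\cite{lr56}. It also underlies Trotter's proof of the central limit theorem~\cite{trotter59} and, in a nonlinear setting, Peng's central limit theorem for sublinear expectations~\cite{peng08}. Rates for general monotone schemes with convex one-step operators are obtained in \cite{bjkl23}; our $\phi$ need not be convex or concave. No result from any of these papers is assumed below.

\section{Proof of the main result}\label{proofsec}

\subsection{Plan of the proof}
There are three lemmas. One step of growth does not increase the uniform distance between two surfaces (Lemma~\ref{contract}). The function $f$ is smooth for $t>0$, with explicit bounds (Lemma~\ref{smooth}). Hence $f$ obeys the growth rule up to a small error in each step (Lemma~\ref{onestep}). By the first lemma these errors can at worst add up, and their sum gives \eqref{rate}.

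Fix $T>0$ and $\ve\in(0,1)$. The letter $C$, and the constants implicit in $O(\cdot)$, stand for positive numbers that depend only on $d$, $\phi$, $L$ and $T$, and may differ between occurrences. For $w:\rr^d\to\rr$, let $\|w\|:=\sup_x|w(x)|\in[0,\infty]$.

\subsection{Stability of the growth rule}
For $w:\rr^d\to\rr$, define
\[
Sw(x):=\phi\bigl((w(x+\ve a))_{a\in A}\bigr)-\phi(0).
\]
By \eqref{evolve}, equivariance and induction on $n$, we have $f_\ve(n,x)-n\phi(0)=S^ng(\ve x)$ for $x\in\zz^d$. Therefore
\begin{equation}\label{iterate}
f^{(\ve)}(t,x)=S^{t_\ve}g(\ve x_\ve).
\end{equation}

\begin{lmm}\label{contract}
For all $v,w:\rr^d\to\rr$, $\|Sv-Sw\|\le\|v-w\|$.
\end{lmm}
\begin{proof}
We may assume that $c:=\|v-w\|$ is finite. Then $w-c\le v\le w+c$, so monotonicity and equivariance give $Sw-c\le Sv\le Sw+c$.
\end{proof}

\subsection{Smoothness of the Cole--Hopf solution}
If a differential operator $D$ is a product of $i$ first-order space derivatives and $j$ time derivatives, call $i+2j$ its \emph{weight}.

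\begin{lmm}\label{smooth}
Let $\beta>0$. Then $f$ is continuous on $\rr_{\ge0}\times\rr^d$, and on $\rr_{>0}\times\rr^d$ it is infinitely differentiable and solves \eqref{kpz}. If $D$ has weight $k\in\{1,2,3,4\}$, then
\begin{equation}\label{derivs}
|Df(t,x)|\le Ct^{(1-k)/2}\qquad\text{for } 0<t\le T+1,\ x\in\rr^d.
\end{equation}
\end{lmm}
\begin{proof}
Let $\lambda:=\gamma/\beta$. Put $G:=e^{\lambda g}$ if $\lambda\ne0$ and $G:=g$ if $\lambda=0$, and let
\[
U(t,x):=\int K(t,x-y)G(y)\,dy=\int K(1,z)G(x-\sqrt t\,z)\,dz.
\]
Thus $U=e^{\lambda f}$ in the first case and $U=f$ in the second. Since $G$ is continuous and grows at most exponentially, the second integral is continuous up to $t=0$, where it equals $G(x)$. For the same reason, the first integral may be differentiated under the integral sign any number of times when $t>0$. In particular $\partial_tU=\beta\Delta U$, which in terms of $f$ is \eqref{kpz}.

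It remains to prove \eqref{derivs}. Replacing $g$ by $g(x+\cdot)-g(x)$ preserves $L$ and replaces $f$ by $f(\cdot,x+\cdot)-g(x)$. So we may assume that $x=0$ and $g(0)=0$. Then $|g(y)|\le L|y|$, and hence $|G(y)-G(0)|\le C|y|e^{C|y|}$. Because $K(t,\cdot)$ has integral one for every $t$, the function $DK(t,\cdot)$ has integral zero. Also, $(DK)(t,\sqrt t\,z)=t^{-(d+k)/2}(DK)(1,z)$ by scaling. Therefore, for $0<t\le T+1$,
\begin{align*}
|DU(t,0)|&=\biggl|\int (DK)(t,y)\bigl(G(-y)-G(0)\bigr)\,dy\biggr|\\
&\le Ct^{(1-k)/2}\int|(DK)(1,z)|\,|z|e^{C|z|}\,dz\le Ct^{(1-k)/2}.
\end{align*}
If $\lambda=0$, this is \eqref{derivs}. If $\lambda\ne0$, we also have
\[
U(t,0)\ge\int K(1,z)e^{-C|z|}\,dz\ge1/C.
\]
By the chain rule, $\lambda Df=D\log U$ is a fixed linear combination of products $\prod_{l=1}^m(D_lU/U)$, where $m\ge1$ and the $D_l$ have positive weights adding up to $k$. At $(t,0)$, such a product is at most $Ct^{(m-k)/2}\le Ct^{(1-k)/2}$ in absolute value.
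\end{proof}

Integrating the bounds $|\nabla f|\le C$ and $|\partial_tf|\le Ct^{-1/2}$ from \eqref{derivs}, we get
\begin{equation}\label{holder}
|f(t,x)-f(s,y)|\le C\bigl(|t-s|^{1/2}+|x-y|\bigr)
\end{equation}
for $s,t\in[0,T+1]$ and $x,y\in\rr^d$. This inequality also holds when $\beta=0$, since then $f(t,\cdot)=g$.

\subsection{The error in one step}
Let $F_n:=f(n\ve^2,\cdot)$, so that $F_0=g$.

\begin{lmm}\label{onestep}
If $\beta=0$, then $\gamma=0$. For any value of $\beta$ and any integer $n$ with $1\le n\le T\ve^{-2}$,
\[
\|SF_n-F_{n+1}\|\le C\bigl(\ve n^{-3/2}+\ve^2n^{-1/2}+\ve^2\omega(C\ve)\bigr).
\]
\end{lmm}
\begin{proof}
Write $\phi_{b,b'}:=\partial_b\partial_{b'}\phi(0)$. Fix $x$, and let $u_a:=F_n(x+\ve a)-F_n(x)$ for $a\in A$. Then $u_0=0$, and $|u|\le C\ve$ by \eqref{holder}. By equivariance, $SF_n(x)-F_n(x)=\phi(u)-\phi(0)$. Taylor's formula for $\phi$ therefore gives
\begin{equation}\label{taylor}
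SF_n(x)-F_n(x)=\beta\sum_{b\in B}u_b+\frac12\sum_{b,b'\in B}\phi_{b,b'}u_bu_{b'}+O\bigl(\ve^2\omega(C\ve)\bigr).
\end{equation}

Suppose that $\beta=0$. For each $b\in B$, the function $\partial_b\phi$ is nonnegative by monotonicity and vanishes at the origin, so its gradient vanishes there too. Thus every $\phi_{b,b'}$ is zero, and in particular $\gamma=0$. Since $F_{n+1}=F_n$ in this case, the claimed bound follows from \eqref{taylor}.

Now suppose that $\beta>0$. Put $t:=n\ve^2$ and $p:=\nabla f(t,x)$. Taylor's formula for $f$, with remainders bounded by \eqref{derivs}, gives
\begin{align}
u_b&=\ve\,b\cdot p+O(\ve^2t^{-1/2}),\label{first}\\
\sum_{b\in B}u_b&=\ve^2\Delta f(t,x)+O(\ve^4t^{-3/2}),\label{second}\\
F_{n+1}(x)-F_n(x)&=\ve^2\partial_tf(t,x)+O(\ve^4t^{-3/2}).\label{time}
\end{align}
(In \eqref{second}, the terms of odd order cancel between $b$ and $-b$.) As $u_b$ and $\ve p$ are $O(\ve)$, it follows from \eqref{first} that
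\begin{equation}\label{product}
u_bu_{b'}=\ve^2(b\cdot p)(b'\cdot p)+O(\ve^3t^{-1/2}).
\end{equation}
If $b'\ne\pm b$, the invariance of $\phi$ under exchanging the coordinates $b'$ and $-b'$ shows that $\phi_{b,b'}=\phi_{b,-b'}$. So in the following sum the terms with $b'\ne\pm b$ cancel in pairs, leaving
\begin{equation}\label{quadratic}
\frac12\sum_{b,b'\in B}\phi_{b,b'}(b\cdot p)(b'\cdot p)=\frac12\sum_{b\in B}(\phi_{b,b}-\phi_{b,-b})(b\cdot p)^2=\gamma|p|^2.
\end{equation}
Substitute \eqref{second}, \eqref{product} and \eqref{quadratic} into \eqref{taylor}, and subtract \eqref{time}. The result is
\begin{align*}
SF_n(x)-F_{n+1}(x)&=\ve^2\bigl(\beta\Delta f+\gamma|\nabla f|^2-\partial_tf\bigr)(t,x)\\
&\qquad+O\bigl(\ve^4t^{-3/2}+\ve^3t^{-1/2}+\ve^2\omega(C\ve)\bigr).
\end{align*}
The first term vanishes by \eqref{kpz}. Putting $t=n\ve^2$ in the second proves the lemma.
\end{proof}

\subsection{Adding up the errors}
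\begin{proof}[Proof of Theorem~\ref{mainthm}]
The assertions about $f$ and $\gamma$ are contained in Lemmas~\ref{smooth} and~\ref{onestep} (the continuity of $f$ being obvious when $\beta=0$). The convergence follows from \eqref{rate}, so only \eqref{rate} is left to prove.

We compare $S^ng$ with $F_{n+1}$ rather than $F_n$, in order to stay away from time zero, where $f$ need not be smooth. For $n\ge1$, Lemma~\ref{contract} gives
\[
\|S^ng-F_{n+1}\|\le\|S^{n-1}g-F_n\|+\|SF_n-F_{n+1}\|,
\]
and $\|g-F_1\|\le C\ve$ by \eqref{holder}. Take $t\in[0,T]$ and let $N:=t_\ve\le T\ve^{-2}$. Summing over $1\le n\le N$ and using Lemma~\ref{onestep}, we obtain
\begin{align*}
\|S^Ng-F_{N+1}\|&\le C\ve+C\sum_{n=1}^N\bigl(\ve n^{-3/2}+\ve^2n^{-1/2}+\ve^2\omega(C\ve)\bigr)\\
&\le C\bigl(\ve+\ve^2\sqrt N+N\ve^2\omega(C\ve)\bigr)\le C\bigl(\ve+\omega(C\ve)\bigr).
\end{align*}
Finally, let $x\in\rr^d$. By \eqref{iterate}, $f^{(\ve)}(t,x)=S^Ng(\ve x_\ve)$. Since $|(N+1)\ve^2-t|\le\ve^2$ and $|\ve x_\ve-x|\le\ve\sqrt d$, inequality \eqref{holder} gives $|F_{N+1}(\ve x_\ve)-f(t,x)|\le C\ve$. Together with the last display, this proves \eqref{rate}.
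\end{proof}

\end{document}
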